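\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\Hess}{Hess}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\title{{\Large\bfseries A short proof of the exponential estimate\\ for the distance to a submanifold}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We give a short proof of Thompson's exponential estimate for the squared distance from a Brownian motion with drift to a submanifold, with the original hypotheses and constants. The claimed bound is a supersolution of the heat equation off the cut locus, and mollification together with Fatou's lemma shows that this is enough. The argument needs no local time, no structure theorem for the cut locus, no induction on moments and no special functions. The concentration inequality and the exit time estimate for tubes follow at once. We also obtain the accompanying Laplacian inequality by putting two explicit test functions into the second variation formula.
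\end{abstract}

\section*{Introduction}

Let $M$ be a complete connected Riemannian manifold of dimension $m$ and let $r_N$ be the distance to a closed embedded submanifold $N$, not necessarily compact, of dimension $n<m$. Given a locally bounded measurable vector field $b$, let $X(x)$ be a Brownian motion with drift $b$, initial point $x$ and lifetime $\zeta(x)$, so that its generator is $L:=\frac12\triangle+b$. In \cite{Thompson} Thompson studied $r_N(X_t(x))$ under the hypothesis that
\begin{equation}\label{eq:lyap}
Lr_N^2\leq \nu+\lambda r_N^2\qquad\text{on } M\setminus\Cut(N)
\end{equation}
for some $\nu\geq1$ and $\lambda\in\mathbb{R}$. The central result of that article is a sharp bound on the moment generating function of $r_N^2(X_t(x))$. Its two other main results are a Jacobian inequality, which gives curvature conditions for \eqref{eq:lyap}, and a concentration inequality. These are Theorems 3.10, 1.5 and 3.15 of the preprint version. We prove all three at full strength, as Theorems \ref{th:exp}, \ref{th:geom} and \ref{th:conc} respectively.

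The original proof of the exponential estimate has two stages. The first is an It\^{o}--Tanaka formula for $r_N(X)$, with local times on $N$ and on its cut locus. It rests on a theorem of Le and Barden \cite{LeBarden} and on the decomposition of the cut locus into hypersurfaces and a set of codimension at least two, for which \cite{Thompson} refers to Mantegazza and Mennucci \cite{MM}. In the second stage every even moment is bounded by induction and Gronwall's inequality, the bounds are identified as Laguerre polynomials, and these are summed. A precursor for the distance to a point is due to Stroock \cite[Theorem~5.40]{Stroock}. The later versions of the estimate that we know, by Thalmaier and Thompson \cite{TT} for foliations and metric measure spaces and by Baumgarth \cite{Baumgarth} for evolving metrics, likewise quote a radial It\^{o} formula and then carry out this induction. Pathwise comparison with a one-dimensional diffusion, as in \cite{BGKNT}, also starts from a radial It\^{o} formula.

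We dispense with both stages. The second becomes the single identity \eqref{eq:identity}, which says that the claimed bound is a supersolution wherever \eqref{eq:lyap} holds. The first becomes the observation that mollifications of $r_N^2$ have Laplacians locally bounded above, so that Fatou's lemma lets us disregard the cut locus. All we need to know about that set is that it is closed and null. From stochastic analysis we use It\^{o}'s formula for smooth functions, Girsanov's theorem for bounded drifts and the existence of a transition density for Brownian motion (see \cite{Hsu,RY}).

Each ingredient is classical, and our contribution is only the shorter route. That the cut locus contributes with a favourable sign goes back to Calabi \cite{Calabi} and, for Brownian motion, to Kendall \cite{Kendall}. Semiconcavity of distance functions is well known \cite{MM}, though we include a proof, and smoothing under one-sided bounds on second derivatives is an idea we take from Greene and Wu \cite{GW}. Our supersolution is the moment generating function of Feller's square root diffusion \cite{Feller}; see also \cite[Chapter~XI]{RY}. For smooth Lyapunov functions on Euclidean space, time-dependent exponentials are a standard source of exponential moments, as in \cite{CHJ,CCR}.

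Section \ref{se:geom} contains the Jacobian inequality, Section \ref{se:smooth} the mollification and Section \ref{se:prob} the probabilistic estimates. A reader who is content to assume \eqref{eq:lyap} can skip Subsection \ref{ss:lap}. We do not revisit the results of \cite{Thompson} on local time and on individual moments, since they are no longer needed for the three theorems.

\section{Geometric Estimates}\label{se:geom}

In this section we fix notation and bound the Laplacian of the distance function. For the background material we refer to \cite{Chavel} and \cite{Gray}.

\subsection{The Distance Function}\label{ss:dist}

The cut locus $\Cut(N)$ is closed and disjoint from $N$. It has measure zero, being the image under the normal exponential map of the graph of the cut distance over the unit normal bundle. On its complement $r_N^2$ is smooth and
\begin{equation}\label{eq:eikonal}
\|\nabla r_N^2\|^2=4r_N^2.
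\end{equation}
Write $\Theta_N$ for the Jacobian determinant of the normal exponential map, viewed as a function on $M\setminus\Cut(N)$, and $\frac{\partial}{\partial r_N}$ for the radial field $\nabla r_N$. In polar coordinates about $N$ the volume density is $r_N^{m-n-1}\Theta_N$, so off $N\cup\Cut(N)$ we have
\begin{equation}\label{eq:polar}
\triangle r_N=\frac{m-n-1}{r_N}+\frac{\partial}{\partial r_N}\log\Theta_N.
\end{equation}
By the mean curvature of $N$ in a unit normal direction we mean the average of the principal curvatures in that direction.

\subsection{Jacobian and Laplacian Inequalities}\label{ss:lap}

In \cite{Thompson} the next theorem is deduced from the Heintze--Karcher comparison theorem \cite{HK} by a case analysis of the model functions. We use instead the familiar fact that any test function in the second variation formula gives an upper bound, and we choose test functions for which the integral can be read off.

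\begin{theorem}\label{th:geom}
Let $C_1,C_2,\Lambda\geq0$ and assume that one of the following holds, the curvature bounds on $M$ being required only off $N\cup\Cut(N)$:
\begin{description}
\item[(C1)] every plane containing $\frac{\partial}{\partial r_N}$ has sectional curvature at least $-(C_1+C_2r_N)^2$, and the principal curvatures of $N$ lie in $[-\Lambda,\Lambda]$;
\item[(C2)] $n=0$ and $\Ric(\frac{\partial}{\partial r_N},\frac{\partial}{\partial r_N})\geq-(m-1)(C_1+C_2r_N)^2$;
\item[(C3)] $n=m-1$, the Ricci bound of \textbf{(C2)} holds, and the mean curvature of $N$ lies in $[-\Lambda,\Lambda]$.
\end{description}
Then
\begin{equation}\label{eq:jac}
\frac{\partial}{\partial r_N}\log\Theta_N\leq n\Lambda+(m-1)(C_1+C_2r_N)
\end{equation}
off $N\cup\Cut(N)$, and
\begin{equation}\label{eq:lap}
\frac12\triangle r_N^2\leq m-n+\big(n\Lambda+(m-1)C_1\big)r_N+(m-1)C_2r_N^2
\end{equation}
off $\Cut(N)$.
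\end{theorem}

\begin{proof}
Fix $z\notin N\cup\Cut(N)$ and put $\ell:=r_N(z)$ and $k:=C_1+C_2\ell$. Let $\gamma:[0,\ell]\to M$ be the shortest geodesic from $N$ to $z$. It leaves $N$ orthogonally and thereafter avoids $N\cup\Cut(N)$. Choose parallel orthonormal fields $E_1,\dots,E_{m-1}$ normal to $\gamma$, the first $n$ of which are tangent to $N$ at $\gamma(0)$. Let $K_i$ be the sectional curvature of the plane spanned by $\dot\gamma$ and $E_i$. With $\mathrm{II}$ the second fundamental form of $N$, set
\begin{equation*}
\begin{aligned}
\phi_i(s)&:=e^{k(s-\ell)},&\qquad h_i&:=-\langle\mathrm{II}(E_i(0),E_i(0)),\dot\gamma(0)\rangle&\qquad&\text{if } i\leq n,\\
\phi_i(s)&:=\tfrac{s}{\ell}\,e^{k(s-\ell)},& h_i&:=0&&\text{if } i>n.
\end{aligned}
\end{equation*}
Since $\phi_i(0)E_i(0)$ is tangent to $N$ and $\phi_i(\ell)=1$, there is a variation of $\gamma$ with variation field $\phi_iE_i$ whose curve with parameter $v$ runs from $N$ to $\exp_z(vE_i(\ell))$. The length of this curve is at least $r_N(\exp_z(vE_i(\ell)))$, with equality at $v=0$. Comparing second derivatives at $v=0$, the second variation formula gives
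\begin{equation*}
\Hess r_N(E_i(\ell),E_i(\ell))\leq h_i\phi_i(0)^2+\int_0^\ell\big(\dot\phi_i^2-K_i\phi_i^2\big)\,ds.
\end{equation*}
We sum over $i$. Under \textbf{(C1)} we have $h_i\leq\Lambda$ and $K_i\geq-k^2$. Under \textbf{(C2)} or \textbf{(C3)} the $\phi_i$ all coincide, so it suffices that $\sum h_i\leq n\Lambda$ and $\sum K_i\geq-(m-1)k^2$. As $\phi_i(0)^2\leq1$ and $\Hess r_N(\dot\gamma,\dot\gamma)=0$, in every case
\begin{equation*}
\begin{split}
\triangle r_N(z)&\leq n\Lambda+\sum_{i=1}^{m-1}\int_0^\ell\big(\dot\phi_i^2+k^2\phi_i^2\big)\,ds\\
&=n\Lambda+\sum_{i=1}^{m-1}\left(k\big(1-\phi_i(0)^2\big)+\int_0^\ell\big(\dot\phi_i-k\phi_i\big)^2ds\right).
\end{split}
\end{equation*}
The function $\dot\phi_i-k\phi_i$ vanishes if $i\leq n$ and equals $e^{k(s-\ell)}/\ell\leq1/\ell$ if $i>n$. Hence
\begin{equation*}
\triangle r_N(z)\leq n\Lambda+(m-1)k+\frac{m-n-1}{\ell}.
\end{equation*}
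By \eqref{eq:polar} this is \eqref{eq:jac}. Since $\frac12\triangle r_N^2=1+r_N\triangle r_N$ it also gives \eqref{eq:lap}, which extends to $N$ by continuity.
\end{proof}

Put $c:=n\Lambda+(m-1)C_1$. Because $2r_N\leq1+r_N^2$, inequality \eqref{eq:lap} yields \eqref{eq:lyap} for $b=0$, with $\nu=m-n+c/2$ and $\lambda=c/2+(m-1)C_2$.

\section{Mollification}\label{se:smooth}

This section takes the place of the It\^{o}--Tanaka formula. It involves no probability and no curvature assumption. The ideas are those of \cite{GW} and \cite{MM}, but we use no result from either. From now on we write $f:=r_N^2$.

\begin{proposition}\label{prop:smooth}
There are smooth functions $f_1,f_2,\dots$ on $M$ with the following properties:
\begin{description}
\item[(S1)] on each compact set, $f_j\to f$ uniformly, and $\|\nabla f_j\|$ and $\triangle f_j$ are bounded above by a constant independent of $j$;
\item[(S2)] at each point outside $\Cut(N)$, $\nabla f_j\to\nabla f$ and $\triangle f_j\to\triangle f$.
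\end{description}
\end{proposition}

The upper bound on $\triangle f_j$ comes from the following lemma, whose proof is an instance of the Hopf--Lax formula.

\begin{lemma}\label{lem:concave}
For each $p\in M$ there are $\rho,C>0$ such that, in normal coordinates at $p$, the function $z\mapsto f(z)-C|z|^2$ is concave on the ball $B_\rho(p)$.
\end{lemma}

\begin{proof}
Take $\rho$ so small that the closed ball $A:=\overline{B_{2\rho}(p)}$ lies in a normal chart at $p$ and the squared distance $d^2$ is smooth near $A\times A$. Take $\epsilon\in(0,1)$ with $\epsilon r_N\leq\rho$ on $B_\rho(p)$. For all $y$ and $z$, the triangle and Cauchy--Schwarz inequalities give
\begin{equation*}
f(z)\leq\big(r_N(y)+d(y,z)\big)^2\leq\frac{f(y)}{1-\epsilon}+\frac{d^2(y,z)}{\epsilon}=:F_y(z).
\end{equation*}
Equality holds if $y$ is the point at distance $\epsilon r_N(z)$ from $z$ on a shortest geodesic from $z$ to $N$, and this point lies in $A$ when $z\in B_\rho(p)$. So $f=\min_{y\in A}F_y$ on $B_\rho(p)$. By compactness there is a $C$ such that the coordinate Hessian of $F_y$ is at most $2CI$ on $A$, for every $y\in A$. Then $f-C|\cdot|^2$ is a minimum of concave functions on $B_\rho(p)$, and is therefore concave.
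\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
We first work on $B_{\rho/2}(p)$, in the coordinates of the lemma. Let $\eta_j\geq0$ be a standard mollifier supported in $\{|z|<\rho/(2j)\}$. Since $f$ is Lipschitz on $B_\rho(p)$, the functions $f*\eta_j$ converge uniformly to $f$ and their first derivatives are uniformly bounded. Convolution with $\eta_j$ preserves concavity, so their coordinate Hessians are at most $2CI$. Their Laplacians are therefore uniformly bounded above, because $\triangle=g^{\alpha\beta}(\partial_\alpha\partial_\beta-\Gamma_{\alpha\beta}^\mu\partial_\mu)$ has bounded coefficients and $(g^{\alpha\beta})$ is positive definite. Off the closed set $\Cut(N)$ the function $f$ is smooth, so there all derivatives of $f*\eta_j$ converge to those of $f$. Thus \textbf{(S1)} and \textbf{(S2)} hold on $B_{\rho/2}(p)$.

Now take a locally finite smooth partition of unity $\{\chi_i\}$, with each $\chi_i\geq0$ compactly supported in one of these balls. Let $f_{i,j}$ be the approximations just constructed on that ball and put $f_j:=\sum_i\chi_if_{i,j}$. Then
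\begin{equation*}
\begin{split}
\nabla f_j&=\sum_i\big(\chi_i\nabla f_{i,j}+f_{i,j}\nabla\chi_i\big),\\
\triangle f_j&=\sum_i\big(\chi_i\triangle f_{i,j}+2\langle\nabla\chi_i,\nabla f_{i,j}\rangle+f_{i,j}\triangle\chi_i\big).
\end{split}
\end{equation*}
The sums are finite on each compact set, so \textbf{(S1)} follows from $\chi_i\geq0$ and \textbf{(S2)} from $\sum_i\chi_i=1$.
\end{proof}

\section{Probabilistic Estimates}\label{se:prob}

We now apply It\^{o}'s formula to exponentials of the functions $f_j$. We abbreviate $X(x)$ and $\zeta(x)$ to $X$ and $\zeta$, write $\tau_D$ for the first exit time of $X$ from an open set $D$, and define
\begin{equation*}
V(t):=\int_0^te^{\lambda s}\,ds.
\end{equation*}
In the notation of \cite{Thompson} this is $R(t)e^{\lambda t}$. If $D$ is a relatively compact open set containing $x$ then
\begin{equation}\label{eq:null}
\mathbb{P}\{s<\tau_D,\ X_s\in\Cut(N)\}=0\qquad\text{for all } s>0.
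\end{equation}
For $b=0$ this holds because Brownian motion has a transition density and $\Cut(N)$ is null. In general $b$ is bounded on $D$, so by Girsanov's theorem an equivalent change of measure removes the drift up to time $s\wedge\tau_D$.

\subsection{The Exponential Estimate}

The following example explains the form of the estimate and shows that it is sharp.

\begin{example}\label{ex:ou}
Let $N$ be a linear subspace of $\mathbb{R}^m$, write $z^\perp$ for the component of $z$ normal to $N$ and take $b(z)=\lambda z^\perp/2$. Then \eqref{eq:lyap} is an equality with $\nu=m-n$. The vector $X_t^\perp$ is Gaussian with mean $e^{\lambda t/2}x^\perp$ and covariance $V(t)I$, so \eqref{eq:exp} below is an equality too.
\end{example}

In the example the right-hand side of \eqref{eq:exp} solves $\partial_tu=Lu$. The proof consists in checking that in general it is a supersolution.

\begin{theorem}\label{th:exp}
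Assume \eqref{eq:lyap}. If $t,\theta\geq0$ and $\theta V(t)<1$ then
\begin{equation}\label{eq:exp}
\mathbb{E}\left[\mathbf{1}_{\{t<\zeta\}}e^{\frac{\theta}{2}r_N^2(X_t)}\right]\leq\big(1-\theta V(t)\big)^{-\frac{\nu}{2}}\exp\left[\frac{\theta e^{\lambda t}r_N^2(x)}{2(1-\theta V(t))}\right].
\end{equation}
\end{theorem}

\begin{proof}
For $s\in[0,t]$ and $z\in M$ put
\begin{equation*}
a(s):=\frac{\theta e^{\lambda s}}{2(1-\theta V(s))},\qquad u(s,z):=\big(1-\theta V(s)\big)^{-\frac{\nu}{2}}e^{a(s)f(z)}.
\end{equation*}
Thus $u(0,\cdot)=e^{\theta f/2}$ and $u(t,x)$ is the right-hand side of \eqref{eq:exp}. Define $u_j$ in the same way, with $f$ replaced by the function $f_j$ of Proposition \ref{prop:smooth}. We have $a\geq0$ and $\dot a=\lambda a+2a^2$, and the logarithmic derivative of $(1-\theta V)^{-\nu/2}$ is $\nu a$. The chain rule therefore gives
\begin{equation}\label{eq:identity}
G_j:=(L-\partial_s)u_j=a\,u_j\left[\big(Lf_j-\nu-\lambda f_j\big)+\frac{a}{2}\big(\|\nabla f_j\|^2-4f_j\big)\right].
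\end{equation}
Let $D$ be a relatively compact open set containing $x$ and put $\sigma:=t\wedge\tau_D$. Since $u_j$ is smooth and $\overline D$ is compact, It\^{o}'s formula yields
\begin{equation*}
\mathbb{E}\left[u_j(t-\sigma,X_\sigma)\right]=u_j(t,x)+\mathbb{E}\int_0^\sigma G_j(t-s,X_s)\,ds.
\end{equation*}
By \textbf{(S1)} and the local boundedness of $b$, the functions $G_j$ are bounded above on $[0,t]\times\overline D$, uniformly in $j$. By \textbf{(S2)}, \eqref{eq:eikonal} and \eqref{eq:lyap}, on $[0,t]\times(D\setminus\Cut(N))$ we have
\begin{equation*}
\lim_{j\to\infty}G_j=a\,u\,(Lf-\nu-\lambda f)\leq0.
\end{equation*}
So by \eqref{eq:null} and Fatou's lemma, applied to the finite measure $\mathbf{1}_{\{s<\sigma\}}\,ds\,d\mathbb{P}$, the upper limit of the expected integral is at most zero. As $u_j\to u$ uniformly on $[0,t]\times\overline D$, we conclude that
\begin{equation}\label{eq:stopped}
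\mathbb{E}\left[u(t-\sigma,X_\sigma)\right]\leq u(t,x).
\end{equation}
Since $u>0$, the left-hand side is at least $\mathbb{E}[\mathbf{1}_{\{t<\tau_D\}}e^{\theta f(X_t)/2}]$. Finally take $D=B_i(x)$ and let $i\to\infty$. By completeness these balls are relatively compact and the events $\{t<\tau_{B_i(x)}\}$ increase to $\{t<\zeta\}$, so monotone convergence gives \eqref{eq:exp}.
\end{proof}

The constants in \textbf{(S1)} serve only to justify Fatou's lemma, which is why a crude bound in Lemma \ref{lem:concave} leads to a sharp estimate. The sign of $\lambda$ plays no part.

\subsection{Concentration and Exit Times}

Write $B_r(N):=\{r_N<r\}$. As in \cite{Thompson}, tail bounds follow by Markov's inequality.

\begin{theorem}\label{th:conc}
Assume \eqref{eq:lyap}. For $t,r>0$ and $\delta\in[0,1)$ we have
\begin{equation}\label{eq:conc}
\mathbb{P}\{t<\zeta,\ X_t\notin B_r(N)\}\leq(1-\delta)^{-\frac{\nu}{2}}\exp\left[\frac{\delta e^{\lambda t}r_N^2(x)}{2(1-\delta)V(t)}-\frac{\delta r^2}{2V(t)}\right].
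\end{equation}
In particular, if $X$ does not explode then
\begin{equation}\label{eq:asym}
\limsup_{r\to\infty}\frac{1}{r^2}\log\mathbb{P}\{X_t\notin B_r(N)\}\leq-\frac{1}{2V(t)}.
\end{equation}
\end{theorem}

\begin{proof}
Take $\theta=\delta/V(t)$. By Markov's inequality and Theorem \ref{th:exp} the probability in \eqref{eq:conc} is at most $e^{-\theta r^2/2}u(t,x)$, which is the stated bound. For \eqref{eq:asym}, take logarithms, divide by $r^2$, let $r\to\infty$ and then let $\delta\uparrow1$.
\end{proof}

In \cite{Thompson} relation \eqref{eq:asym} is written with a limit, which is to be understood as an upper limit. The stopped inequality \eqref{eq:stopped} also contains the exit time estimate stated at the end of \cite[Subsection~3.6]{Thompson}. Its analogues in \cite{TT} and \cite{Baumgarth} are obtained by repeating the induction on moments.

\begin{corollary}
Let $r>0$ and $\lambda\geq0$, and assume the inequality in \eqref{eq:lyap} only on $B_r(N)\setminus\Cut(N)$. Put $T:=\inf\{s<\zeta:r_N(X_s)\geq r\}$, with $\inf\emptyset=\infty$. Then for $t>0$ and $\delta\in[0,1)$ the probability $\mathbb{P}\{T\leq t\}$ is at most the right-hand side of \eqref{eq:conc}.
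\end{corollary}

\begin{proof}
Again take $\theta=\delta/V(t)$. Since $\lambda\geq0$ we have $a\geq\theta/2$ and hence $u\geq e^{\theta f/2}$. If $x\notin B_r(N)$ then the bound $e^{-\theta r^2/2}u(t,x)$ is at least $1$ and there is nothing to prove. Otherwise take $D=B_i(x)\cap B_r(N)$ in \eqref{eq:stopped}, whose proof used \eqref{eq:lyap} only on $D\setminus\Cut(N)$. On the event $\{T\leq t\wedge\tau_{B_i(x)}\}$ we have $\sigma=T$ and $f(X_\sigma)=r^2$, so
\begin{equation*}
e^{\theta r^2/2}\,\mathbb{P}\{T\leq t\wedge\tau_{B_i(x)}\}\leq u(t,x).
\end{equation*}
These events increase to $\{T\leq t\}$ as $i\to\infty$.
\end{proof}

\end{document}
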